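\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\o}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\varpi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{A short proof of the test vector theorem for local periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. Anandavardhanan and
Matringe proved that the mirabolic period of a $GL_n(F)$-distinguished generic
representation of $GL_n(E)$, evaluated at the essential vector, is a non-zero
Asai $L$-value. They deduced that this period equals its transposed version.
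We give short local proofs of both theorems, for unitary and non-unitary
representations at once. The value of the period is read off from the identities
of Cauchy and Littlewood, its existence and invariance come from one lemma on
segments, and the two periods are compared on a Howe vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and $E$ a quadratic extension of $F$. One calls an
irreducible admissible representation $\pi$ of $GL_n(E)$ \textit{distinguished}
when $\Hom_{GL_n(F)}(\pi,1)\neq 0$. Flicker showed that this space is then a line
\cite{fli91}. One would like a formula for a generator of this line, and an
explicit \textit{test vector} on which the generator does not vanish.

For generic $\pi$, both are found in the Whittaker model $W(\pi,\psi)$, where
$\psi$ is a non-trivial character of $E$ trivial on $F$. Write $P_n$ for the
mirabolic subgroup of $GL_n$ and $N_n$ for the upper triangular unipotent
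subgroup, and put
\[\ell_s(W)=\int_{N_n(F)\backslash P_n(F)}W(p)\,|\det p|_F^{s-1}\,dp.\]
This converges for $\mathrm{Re}(s)$ large and continues to a rational function
of $q_F^{-s}$. The \textit{local period} $\ell(W)$ is its value at $s=1$. If $\pi$
is unitary, the integral itself converges there \cite{fli88}. In general one has
to prove that there is no pole.

The following is the main theorem of Anandavardhanan and Matringe
\cite[Theorem 1.1 and \S 7]{am17}. In it, $W_\pi^0$ is the essential vector of
\cite{jps81}, and $\pi_u$ is the unramified standard module with
$L(s,\pi_u)=L(s,\pi)$.

\begin{theorem}\label{main}
Let $\pi$ be an irreducible generic distinguished representation of $GL_n(E)$.
Every $\ell_s(W)$ is holomorphic at $s=1$, and $\ell$ spans
$\Hom_{GL_n(F)}(\pi,1)$. If $\psi$ has conductor zero, then
$\ell(W_\pi^0)\neq0$, and
\[\ell(W_\pi^0)=
\begin{cases}
L(1,\pi_u,As) &\text{for $\pi$ ramified,}\\
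L(1,\pi,As)/L(n,1_{F^\times}) &\text{for $\pi$ unramified.}
\end{cases}\]
\end{theorem}

Let $w$ be the antidiagonal permutation matrix, and set
$\widetilde W(g)=W(w\,{}^tg^{-1})$. A second period is
$\ell'(W)=\ell(\widetilde W)$. Offen studied the constant $c(\pi)$ defined by
$\ell'=c(\pi)\ell$ \cite{off11}, and \cite[Theorem 1.2]{am17} determines it.

\begin{theorem}\label{second}
Let $\pi$ be an irreducible generic distinguished representation of $GL_n(E)$.
Then $\ell'=\ell$, whatever the conductor of $\psi$.
\end{theorem}

In \cite{am17}, the value $\ell(W_\pi^0)$ is obtained from the formula of Matringe
and Miyauchi for $W_\pi^0$ \cite{mat13,miy14} and from Flicker's unramified
computation. Holomorphy is deduced from the multiplicativity of Asai
$L$-factors, the location of the poles of Rankin--Selberg $L$-factors, and a
factorization which Kable proved by global means \cite[Theorem 6]{kab04}.
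Invariance comes from a theorem of Ok \cite{ok97}. Theorem \ref{second} is then
derived from Theorem \ref{main}, using the Rankin--Selberg functional equation,
the triviality of root numbers of distinguished representations \cite{mo18}, and
the parity of their conductors. The later work of Jo \cite{jo23} extends the
method to other periods, and relies on \cite{am17} for this one.

None of these inputs is used here. The proof has three steps.
\begin{enumerate}
\item The identity which characterizes $W_\pi^0$ has the form of Cauchy's
identity, so $\ell_s(W_\pi^0)$ is one of Littlewood's sums of Schur polynomials.
\item Looking at a longest segment shows that no intermediate shifted derivative
of $\pi$ has an invariant form. This gives both the holomorphy of $\ell_s$ and
the invariance of $\ell$.
\item On a Howe vector, $\ell$ and $\ell'$ are both equal to the volume of the
same compact open set.
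\end{enumerate}
The results we quote are classical, and each is stated before it is used.

Each step has antecedents. The sum in (1) is the one behind Flicker's unramified
computation \cite{fli88}, and Venkatesh computed the norm of $W_\pi^0$ in a
similar spirit \cite[\S 7]{ven06}. The strategy of (2) is that of
Anandavardhanan, Kable and Tandon \cite{akt04} (see also \cite[\S 4]{ap18}), who
treat tempered representations by means of central characters. To reach all
generic representations we use cuspidal supports instead. The resulting Lemma
\ref{segments} is akin to the asymmetry of left and right derivatives in
\cite{chan21}. Excluding a pole through its leading coefficient goes back to
Bernstein \cite{ber84}. For Howe vectors see \cite{bar05}; Lemma \ref{support}
and its proof are adapted from Chai \cite[Theorem 5.2]{chai17}. Over finite
fields, $\ell$ is evaluated on the Bessel function in the same way in
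\cite{am20}.

\section{Preliminaries}\label{prelim}

For $K=E$ or $F$, the symbols $\o_K$, $\p_K$, $\w_K$, $q_K$ and $|\cdot|_K$ have
their usual meaning, and $\nu_K=|\det|_K$. We abbreviate $\nu_E$ to $\nu$. Let
$e\in\{1,2\}$ be the ramification index of $E/F$ and $\sigma$ its non-trivial
automorphism. We write $G_k=GL_k$, and embed $G_k$ in the upper left corner of
$G_n$ for $k\le n$. The case $n=1$ being trivial, we assume $n\geq2$.

Haar measures on $G_k(K)$ and $N_k(K)$ give volume one to the integral points,
and $N_n\backslash P_n$ is identified with $N_{n-1}\backslash G_{n-1}$.
Throughout, $\pi$ is an irreducible generic representation of $G_n(E)$. The
rational functions $\ell_s(W)$, for $W\in W(\pi,\psi)$, have a common
denominator. Like their rationality, this is a standard consequence of the
asymptotic expansion of Whittaker functions
(\cite[Proposition 2.2]{jps79}, \cite{fli93}).

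\subsection{Segments}

For an irreducible representation $\tau$ of $G_k(E)$, we realize the
contragredient as $\widetilde\tau(g)=\tau({}^tg^{-1})$, and we put
$\tau^*=\widetilde\tau^{\,\sigma}$. Thus $\tau^{**}=\tau$ and
$(\nu^t\tau)^*=\nu^{-t}\tau^*$.

A \textit{segment} is a set $[a,b]=\{a,\nu a,\dots,b\}$ of classes of cuspidal
representations, and its \textit{length} is its cardinality. Two segments are
\textit{linked} if their union is a segment and neither contains the other. Let
$\St([a,b])$ be the irreducible quotient of the normalized parabolic induction
$a\times\nu a\times\dots\times b$. By \cite[\S 9]{zel80},
\[\pi=\St(\Delta_1)\times\dots\times\St(\Delta_t),\qquad \Delta_i=[a_i,b_i],\]
for a unique multiset of pairwise unlinked segments, and the segments of $\pi^*$
are the $\Delta_i^*=[b_i^*,a_i^*]$.

Let $\chi_1,\dots,\chi_r$ be those $b_i$ which are unramified characters of
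$E^\times$, and let $\alpha_i=\chi_i(\w_E)$. By definition, $\pi_u$ is the
standard module induced from the $\chi_i$. If $\pi$ is ramified then $r<n$, and
otherwise $r=n$ and $\pi_u=\pi$. One has \cite{jac79}
\[L(s,\pi)=\prod_{i=1}^r(1-\alpha_iq_E^{-s})^{-1}.\]
Asai factors are those of Langlands parameters (as recalled in
\cite[\S 3]{am17}, the definition by zeta integrals gives the same factors).
Thus $L(s,\pi_u,As)=\prod_iL(s,\chi_i|_{F^\times})\prod_{i<j}L(s,\chi_i\chi_j)$,
that is,
\begin{equation}\label{asai}
L(s,\pi_u,As)=\prod_i(1-\alpha_i^eq_F^{-s})^{-1}
\prod_{i<j}(1-\alpha_i\alpha_jq_F^{-2s/e})^{-1}.
\end{equation}

\subsection{Schur polynomials}

Let $\Lambda_k$ be the set of partitions with at most $k$ parts. The Schur
polynomials $s_\lambda(x_1,\dots,x_k)$ with $\lambda\in\Lambda_k$ are linearly
independent and homogeneous of degree $|\lambda|$, and those with
$\lambda\notin\Lambda_k$ are zero. The identities of Cauchy and Littlewood
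\cite[Chapter I, (4.3), and \S 5, Examples 4 and 5(a)]{mac95} read
\begin{align}
\sum_\lambda s_\lambda(x)s_\lambda(y)&=\prod_{i,j}(1-x_iy_j)^{-1},
\label{cauchy}\\
\sum_\lambda s_{e\lambda}(x)&=\prod_i(1-x_i^e)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}
\qquad(e=1,2),\label{littlewood}
\end{align}
where $\lambda$ runs over all partitions and
$e\lambda=(e\lambda_1,e\lambda_2,\dots)$.

\section{The essential vector}\label{sec-essential}

In this section $\psi$ has conductor zero. For $\lambda\in\mathbb Z^{n-1}$, let
$\w_K^\lambda=\mathrm{diag}(\w_K^{\lambda_1},\dots,\w_K^{\lambda_{n-1}})$. Let
$\delta_K$ be the modulus character of the upper triangular Borel subgroup of
$G_{n-1}(K)$. For $x\in(\C^\times)^{n-1}$, let $W_x$ be the normalized spherical
$\psi^{-1}$-Whittaker function on $G_{n-1}(E)$ with Satake parameter $x$.
Shintani's formula \cite{shi76} says that
\[W_x(\w_E^\lambda)=\delta_E^{1/2}(\w_E^\lambda)\,s_\lambda(x),
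\qquad\lambda\in\Lambda_{n-1}.\]

The \textit{essential vector} $W_\pi^0$ is the unique right
$G_{n-1}(\o_E)$-invariant element of $W(\pi,\psi)$ such that, for every $x$ and
for $\mathrm{Re}(s)$ large,
\begin{equation}\label{jpss}
\int_{N_{n-1}(E)\backslash G_{n-1}(E)}W_\pi^0(g)W_x(g)\nu(g)^{s-1/2}\,dg
=\prod_{i,j}(1-\alpha_ix_jq_E^{-s})^{-1}.
\end{equation}
It is the normalized newform of $\pi$, and in particular it is right
$P_n(\o_E)$-invariant. See \cite[Theorems 4.1 and 5.1]{jps81}, with the
correction \cite{jac12}. These references do not use the formula of
\cite{mat13,miy14}, which we now recover by comparing coefficients.

\begin{lemma}\label{values}
The number $C_\lambda=(W_\pi^0\,\delta_E^{-1/2}\nu^{-1/2})(\w_E^\lambda)$ equals
$s_\lambda(\alpha_1,\dots,\alpha_r)$ for $\lambda\in\Lambda_{n-1}$, and is zero
for all other $\lambda\in\mathbb Z^{n-1}$.
\end{lemma}

\begin{proof}
Right invariance under $N_n(\o_E)$ forces $C_\lambda=0$ unless
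$\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$. Expand the left side of (\ref{jpss})
by the Iwasawa decomposition and the right side by (\ref{cauchy}). This gives
\[\sum_{\lambda\in\Lambda_{n-1}}C_\lambda\,s_\lambda(x)\,q_E^{-s|\lambda|}
=\sum_{\lambda\in\Lambda_{n-1}}s_\lambda(\alpha)s_\lambda(x)\,q_E^{-s|\lambda|}.\]
Compare the coefficients of each power of $q_E^{-s}$, and use the linear
independence of the $s_\lambda(x)$.
\end{proof}

\section{Distinguished representations}\label{sec-dist}

We use the normalized functors $\Phi^+$, $\Psi^+$ and the derivatives of
\cite[\S 3]{bz77}. In particular, for a representation $\tau$ of $G_k(E)$, the
representation $\Psi^+\tau$ is the inflation of $\nu^{1/2}\tau$ to $P_{k+1}(E)$.
We recall four standard facts.

\begin{itemize}
\item[(a)] There are $P_n(E)$-submodules
$0=V_{-1}\subset V_0\subset\dots\subset V_{n-1}=\pi$ with
\[V_k/V_{k-1}\simeq(\Phi^+)^{n-k-1}\Psi^+(\pi^{(n-k)}).\]
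The module $V_0$ is isomorphic to $\mathrm{ind}_{N_n(E)}^{P_n(E)}(\psi)$, and
$\dim\Hom_{N_n(E)}(V_0,\psi)=1$ \cite[\S\S 3.2, 3.5]{bz77}.

\item[(b)] The derivative $\pi^{(n-k)}$ is a representation of $G_k(E)$ of finite
length. It is filtered by products of the form $\prod_{i\in I}\St([c_i,b_i])$,
where $I\subset\{1,\dots,t\}$ and $c_i\in\Delta_i$. This is the Leibniz rule
\cite[\S 4]{bz77} combined with \cite[Proposition 9.6]{zel80}.

\item[(c)] For a smooth representation $V$ of $P_k(E)$, Mackey theory gives
\[\Hom_{P_{k+1}(F)}(\Phi^+V,1)\simeq\Hom_{P_k(F)}(V,1)\]
(\cite[Proposition 1]{kab04}; see also \cite[Lemma 2.4]{akt04}).

\item[(d)] An irreducible distinguished representation $\tau$ of $G_k(E)$
satisfies $\tau^*\simeq\tau$ \cite[Proposition 12]{fli91}.
\end{itemize}

\begin{lemma}\label{segments}
If $\pi^*\simeq\pi$, then $\Hom_{G_k(F)}(\nu^{1/2}\pi^{(n-k)},1)=0$ for $0<k<n$.
\end{lemma}

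\begin{proof}
Otherwise $\nu^{1/2}\tau$ is distinguished for some irreducible subquotient
$\tau$ of $\pi^{(n-k)}$, and (d) gives $\tau^*\simeq\nu\tau$. Regard the cuspidal
support $S$ of $\tau$ as an element of the free abelian group on the classes of
cuspidal representations. Then $S^*=\nu S$. By (b),
\[S=\sum_{i\in I}(c_i+\nu c_i+\dots+b_i),\qquad c_i\in\Delta_i,\]
and $I\neq\emptyset$ because $k>0$. Hence
\[S^*-S=\nu S-S=\sum_{i\in I}(\nu b_i-c_i).\]
The left side changes sign under $*$, so
\[\sum_{i\in I}\bigl(\nu b_i+(\nu b_i)^*\bigr)=\sum_{i\in I}(c_i+c_i^*).\]

Choose $i\in I$ with $\Delta_i$ as long as possible. By the last identity,
$\nu b_i$ lies in a segment $\Delta$ equal to $\Delta_j$ or $\Delta_j^*$ for some
$j\in I$. Then $\Delta_i\cup\Delta$ is a segment and
$\Delta\not\subset\Delta_i$. Since $\pi^*\simeq\pi$, the segment $\Delta$ is one
of those of $\pi$, so it is not linked to $\Delta_i$. Therefore $\Delta$ strictly
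contains $\Delta_i$, which contradicts the choice of $i$.
\end{proof}

\begin{proposition}\label{period}
If $\pi$ is distinguished, then $\Hom_{P_n(F)}(\pi,1)=\Hom_{G_n(F)}(\pi,1)$, and
this space is a line. Every $\ell_s(W)$ is holomorphic at $s=1$, and $\ell$
belongs to this line.
\end{proposition}

\begin{proof}
By (a) and (c),
\[\Hom_{P_n(F)}(V_k/V_{k-1},1)\simeq\Hom_{G_k(F)}(\nu^{1/2}\pi^{(n-k)},1).\]
This space is a line for $k=0$. It is zero for $0<k<n$, by (d) and Lemma
\ref{segments}. Hence restriction to $V_0$ is an injection
\begin{equation}\label{inj}
\Hom_{P_n(F)}(\pi,1)\hookrightarrow\Hom_{P_n(F)}(V_0,1)\simeq\C.
\end{equation}
The left side contains $\Hom_{G_n(F)}(\pi,1)\neq0$, which proves the first
assertion.

Identify $\pi$ with $W(\pi,\psi)$. By the uniqueness in (a), the functional
$W\mapsto W(1)$ on $V_0$ is a multiple of evaluation at $1$ on
$\mathrm{ind}_{N_n(E)}^{P_n(E)}(\psi)$. So for $W\in V_0$, the restriction of $W$
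to $P_n(E)$ has compact support modulo $N_n(E)$. By the Iwasawa decomposition,
$\ell_s(W)$ is then a Laurent polynomial in $q_F^{-s}$.

Let $h\geq0$ be the least integer such that $(s-1)^h\ell_s(W)$ is holomorphic at
$s=1$ for all $W\in W(\pi,\psi)$, and let $\mu(W)$ be its value there. For
$p\in P_n(F)$ we have $\ell_s(\pi(p)W)=\nu_F(p)^{1-s}\ell_s(W)$, so $\mu$ is
$P_n(F)$-invariant. If $h>0$, then $\mu$ is non-zero and vanishes on $V_0$,
contrary to (\ref{inj}). Thus $h=0$ and $\ell=\mu$.
\end{proof}

\section{Test vectors and values of the local period}\label{sec-test}

\subsection{The period of the essential vector}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ have conductor zero. On diagonal matrices over $F$ we have
$\delta_F=\delta_E^{1/2}$ and $\nu_F=\nu^{1/2}$, and
$\w_F\in\w_E^e\o_E^\times$. The Iwasawa decomposition of $G_{n-1}(F)$ and Lemma
\ref{values} therefore give, for $\mathrm{Re}(s)$ large,
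\[\ell_s(W_\pi^0)
=\sum_{\lambda\in\mathbb Z^{n-1}}(W_\pi^0\,\delta_F^{-1}\nu_F^{s-1})(\w_F^\lambda)
=\sum_{\lambda\in\mathbb Z^{n-1}}C_{e\lambda}\,q_F^{-s|\lambda|}
=\sum_{\lambda\in\Lambda_{n-1}}s_{e\lambda}(z),\]
where $z=q_F^{-s/e}(\alpha_1,\dots,\alpha_r)$. By (\ref{asai}) and
(\ref{littlewood}), the same sum taken over all partitions is $L(s,\pi_u,As)$.

If $\pi$ is ramified, then $r<n$, the additional terms vanish, and
\begin{equation}\label{ram}
\ell_s(W_\pi^0)=L(s,\pi_u,As).
\end{equation}
If $\pi$ is unramified, then $r=n$. Each element of $\Lambda_n$ is uniquely
$\lambda+(k,\dots,k)$ with $\lambda\in\Lambda_{n-1}$ and $k\geq0$. This shift
multiplies $s_{e\lambda}(z)$ by
$(z_1\cdots z_n)^{ek}=(\omega_\pi(\w_F)q_F^{-ns})^k$, where $\omega_\pi$ is the
central character. Summing over $k$, we get
\begin{equation}\label{unram}
\ell_s(W_\pi^0)=L(s,\pi,As)/L(ns,\omega_\pi|_{F^\times}).
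\end{equation}

As $\pi$ is distinguished, $\omega_\pi|_{F^\times}=1$, and Proposition
\ref{period} allows us to put $s=1$. The value is non-zero, because an Asai factor
is the reciprocal of a polynomial and $L(n,1_{F^\times})^{-1}=1-q_F^{-n}$.

The remaining assertions, for any $\psi$, follow from Proposition \ref{period}
and the fact that $\ell\neq0$. We have just seen this for conductor zero, and
(\ref{volume}) below shows it for every conductor.
\end{proof}

\begin{remark}
The identities (\ref{ram}) and (\ref{unram}) hold for every generic $\pi$. They
therefore also give $\ell(W_\pi^0)\neq0$ for unitary $\pi$ which need not be
distinguished, as in \cite[Theorems 6.1 and 6.2]{am17}. In that generality the
denominator in the unramified case must be read as $L(n,\omega_\pi|_{F^\times})$.
\end{remark}

\subsection{The constant $c(\pi)$}

Now $\psi$ has any conductor. Let $\p_E^f$ be the largest fractional ideal on
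which it is trivial. Choose $W_1\in W(\pi,\psi)$ with $W_1(1)=1$. Then choose
$m\geq1$ so large that $K_m=1+M_n(\p_E^m)$ fixes $W_1$ and $d=2m-f\geq0$. Put
\[L_{ij}=\p_E^{m+(i-j)d},\qquad
J=\{g\in M_n(E)\mid (g-1)_{ij}\in L_{ij}\text{ for all }i,j\}.\]
This is the conjugate of $K_m$ by
$\mathrm{diag}(\w_E^d,\w_E^{2d},\dots,\w_E^{nd})$, so it is a compact open
subgroup of $G_n(E)$. Since
\begin{equation}\label{dual}
L_{ki}\,L_{i,k+1}=\p_E^f\qquad\text{for all $i$ and all $k<n$},
\end{equation}
the formula $\theta(g)=\psi(\sum_kg_{k,k+1})$ defines a character of $J$.

By the Iwahori decomposition, each element of $J$ is the product of an element of
$J\cap N_n(E)$ and a lower triangular element of $J$. The latter lies in $K_m$
because $d\geq0$. Hence $W_1=\theta$ on $J$, and the \textit{Howe vector}
\[B=\frac1{\mathrm{vol}(J)}\int_J\theta(j)^{-1}\pi(j)W_1\,dj\in W(\pi,\psi)\]
satisfies
\begin{equation}\label{howe}
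B(1)=1,\qquad B(ugj)=\psi(u)\theta(j)B(g)
\quad(u\in N_n(E),\ g\in G_n(E),\ j\in J).
\end{equation}

\begin{lemma}\label{support}
Let $\phi$ be a function on $G_n(E)$ which satisfies (\ref{howe}), either for
$(\psi,\theta)$ or for $(\psi^{-1},\theta^{-1})$. Its restriction to $G_{n-1}(F)$
is the characteristic function of $\Omega=N_{n-1}(F)\,(J\cap G_{n-1}(F))$.
\end{lemma}

\begin{proof}
Since $\psi$ is trivial on $F$, the function $\phi$ is left $N_n(F)$-invariant
and right $J\cap G_n(F)$-invariant. In particular $\phi=1$ on $\Omega$. We show
by induction on $k\leq n-1$ that if $g\in G_k(F)$ and $\phi(g)\neq0$, then
$g\in\Omega$. For $k=0$ there is nothing to prove.

Let $k\geq1$. For $i\leq k$ and $y\in L_{i,k+1}$, let $u\in J$ be the elementary
unipotent matrix with entry $y$ at $(i,k+1)$. Then $gug^{-1}\in N_n(E)$, and
computing $\phi(gu)$ in two ways gives $\psi(gug^{-1})=\theta(u)$. This says that
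\[\psi\bigl((g-1)_{ki}\,y\bigr)=1\qquad\text{for all }y\in L_{i,k+1}.\]
By (\ref{dual}), $(g-1)_{ki}\in L_{ki}$. So the matrix $j$ obtained from the
identity by replacing its $k$-th row with that of $g$ lies in $J\cap G_k(F)$. Now
$gj^{-1}\in P_k(F)$, so $g=u'g'j$ with $u'\in N_k(F)$ and $g'\in G_{k-1}(F)$. As
$\phi(g')=\phi(g)\neq0$, induction gives $g'\in\Omega$, and hence $g\in\Omega$.
\end{proof}

In particular,
\begin{equation}\label{volume}
\ell(B)=\mathrm{vol}(N_{n-1}(F)\backslash\Omega)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
The representation $\widetilde\pi$ is generic and distinguished. The map
$W\mapsto\widetilde W$ takes $W(\pi,\psi)$ to $W(\widetilde\pi,\psi^{-1})$, and
turns right translation by $g$ into right translation by ${}^tg^{-1}$.
Proposition \ref{period}, applied to $\pi$ and to $\widetilde\pi$, thus shows that
$\ell$ and $\ell'$ are defined and lie in the line $\Hom_{G_n(F)}(\pi,1)$. By
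(\ref{volume}), it is enough to prove that $\ell'(B)=\ell(B)$.

The anti-automorphism $g\mapsto w\,{}^tg\,w$ is the reflection in the
antidiagonal. It preserves the difference $i-j$ of the indices of an entry, so it
preserves $N_n(E)$, $J$, $\psi$ and $\theta$. Therefore the function
\[B'(g)=B(w\,{}^tg^{-1}w)=\widetilde{\pi(w)B}\,(g)\]
satisfies (\ref{howe}) for $(\psi^{-1},\theta^{-1})$. By Lemma \ref{support}, $B'$
and $B$ agree on $G_{n-1}(F)$. Since $w\in G_n(F)$, we conclude that
\[\ell'(B)=\ell'(\pi(w)B)=\ell(B')=\ell(B).\qedhere\]
\end{proof}

\begin{thebibliography}{AKT04}

\bibitem[AKT04]{akt04} U. K. Anandavardhanan, A. C. Kable and R. Tandon,
\textit{Distinguished representations and poles of twisted tensor
$L$-functions}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2875--2883.

\bibitem[AM17]{am17} U. K. Anandavardhanan and N. Matringe, \textit{Test vectors
for local periods}, Forum Math. \textbf{29} (2017); arXiv:1607.04145.

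\bibitem[AM20]{am20} U. K. Anandavardhanan and N. Matringe, \textit{Test vectors
for finite periods and base change}, Adv. Math. \textbf{360} (2020);
arXiv:1805.04047.

\bibitem[AP18]{ap18} U. K. Anandavardhanan and D. Prasad, \textit{Distinguished
representations for $SL(n)$}, Math. Res. Lett. \textbf{25} (2018);
arXiv:1612.01076.

\bibitem[Bar05]{bar05} E. M. Baruch, \textit{Bessel functions for $GL(n)$ over a
$p$-adic field}, in: Automorphic representations, $L$-functions and applications:
progress and prospects, de Gruyter, 2005.

\bibitem[Ber84]{ber84} J. Bernstein, \textit{$P$-invariant distributions on
$GL(N)$ and the classification of unitary representations of $GL(N)$
(non-Archimedean case)}, in: Lecture Notes in Math. \textbf{1041}, Springer, 1984.

\bibitem[BZ77]{bz77} I. N. Bernstein and A. V. Zelevinsky, \textit{Induced
representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup.
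\textbf{10} (1977), 441--472.

\bibitem[Cha17]{chai17} J. Chai, \textit{A weak kernel formula for Bessel
functions}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1512.02365.

\bibitem[Cha21]{chan21} K. Y. Chan, \textit{Homological branching law for
$(GL_{n+1}(F),GL_n(F))$: projectivity and indecomposability}, Invent. Math.
\textbf{225} (2021).

\bibitem[Fli88]{fli88} Y. Z. Flicker, \textit{Twisted tensors and Euler
products}, Bull. Soc. Math. France \textbf{116} (1988), 295--313.

\bibitem[Fli91]{fli91} Y. Z. Flicker, \textit{On distinguished representations},
J. Reine Angew. Math. \textbf{418} (1991), 139--172.

\bibitem[Fli93]{fli93} Y. Z. Flicker, \textit{On zeroes of the twisted tensor
$L$-function}, Math. Ann. \textbf{297} (1993), 199--219.

\bibitem[Jac79]{jac79} H. Jacquet, \textit{Principal $L$-functions of the linear
group}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979).

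\bibitem[Jac12]{jac12} H. Jacquet, \textit{A correction to Conducteur des
repr\'esentations du groupe lin\'eaire}, Pacific J. Math. \textbf{260} (2012),
515--525.

\bibitem[JPS79]{jps79} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
\textit{Automorphic forms on $GL(3)$ I}, Ann. of Math. \textbf{109} (1979),
169--212.

\bibitem[JPS81]{jps81} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
\textit{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann.
\textbf{256} (1981), 199--214.

\bibitem[Jo23]{jo23} Y. Jo, \textit{The local period integrals and essential
vectors}, Math. Nachr. \textbf{296} (2023); arXiv:2106.08234.

\bibitem[Kab04]{kab04} A. C. Kable, \textit{Asai $L$-functions and Jacquet's
conjecture}, Amer. J. Math. \textbf{126} (2004), 789--820.

\bibitem[Mac95]{mac95} I. G. Macdonald, \textit{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

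\bibitem[Mat13]{mat13} N. Matringe, \textit{Essential Whittaker functions for
$GL(n)$}, Doc. Math. \textbf{18} (2013), 1191--1214.

\bibitem[MO18]{mo18} N. Matringe and O. Offen, \textit{Gamma factors, root
numbers, and distinction}, Canad. J. Math. \textbf{70} (2018).

\bibitem[Miy14]{miy14} M. Miyauchi, \textit{Whittaker functions associated to
newforms for $GL(n)$ over $p$-adic fields}, J. Math. Soc. Japan \textbf{66}
(2014), 17--24.

\bibitem[Off11]{off11} O. Offen, \textit{On local root numbers and distinction},
J. Reine Angew. Math. \textbf{652} (2011), 165--205.

\bibitem[Ok97]{ok97} Y. Ok, \textit{Distinction and gamma factors at $1/2$:
supercuspidal case}, Ph.D. thesis, Columbia University, 1997.

\bibitem[Shi76]{shi76} T. Shintani, \textit{On an explicit formula for class-$1$
``Whittaker functions'' on $GL_n$ over $P$-adic fields}, Proc. Japan Acad.
\textbf{52} (1976), 180--182.

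\bibitem[Ven06]{ven06} A. Venkatesh, \textit{Large sieve inequalities for
$GL(n)$-forms in the conductor aspect}, Adv. Math. \textbf{200} (2006), 336--356.

\bibitem[Zel80]{zel80} A. V. Zelevinsky, \textit{Induced representations of
reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980),
165--210.

\end{thebibliography}

\end{document}
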